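\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{$L$--space surgeries on twisted periodic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a periodic knot in $S^3$ whose linking number with its axis $C$ is prime.
We show that if twisting along $C$ produces infinitely many knots with $L$--space surgeries,
then $K$ is a torus knot in the solid torus complementary to $C$.
As an application, hyperbolic $L$--space knots obtained by adding many full twists to a pseudo-Anosov braid of prime index have no cyclic or free period.
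This is a partial answer to a question of Motegi and Teragaito, and a special case of a conjecture of Boyle, Rouse and Williams.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:Introduction}

A rational homology $3$--sphere $Y$ is an \textit{$L$--space} if $\widehat{HF}(Y;\mathbb Z)$ is free of rank $|H_1(Y;\mathbb Z)|$ \cite{OSlens}.
It is an \textit{$L$--space over a field} if the corresponding equality of dimensions holds over that field; an $L$--space has this property for every field.
We use integer coefficients, and not only $\mathbb Z_2$, because an odd period $p$ will require coefficients in $\mathbb Z_p$.

For a knot $K\subset S^3$, let $K(r)$ be the result of $r$--surgery, and put
$$\mathcal S_L(K)=\{r\in\mathbb Q\ |\ K(r)\ \text{is an $L$--space}\},$$
$$\mathcal S_{LO}(K)=\{r\in\mathbb Q\ |\ \pi_1(K(r))\ \text{is left-orderable}\}.$$
We call $K$ an \textit{$L$--space knot} if $\mathcal S_L(K)\neq\emptyset$, with no restriction on the sign of the slope.
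A conjecture of Boyer, Gordon and Watson \cite{BGW} predicts that the two sets are complementary among the slopes with $K(r)$ irreducible.

Motegi and Teragaito \cite{MT} studied these sets for periodic knots.
If $K$ is nontrivial, has period $p$ and has factor knot $\overline K$, they prove that $\mathcal S_{LO}(K)\supset p\,\mathcal S_{LO}(\overline K)$.
They also prove that $\mathcal S_L(K)=\emptyset$ unless $\overline K$ is fibered and the branch circle meets a fiber coherently.
They then ask whether a knot of period $p>2$, other than a torus knot or a cable of one, can have an $L$--space surgery.
Iterated cables must also be excluded, as the next example shows.

\begin{example}[\textbf{iterated torus knots}]
\label{iterated}
Let $J$ be a knot of period $p$ with a positive $L$--space surgery, for instance a positive torus knot $T_{p,q}$.
If $p$ divides $b$, then the $(a,b)$--cable of $J$, of winding number $a$, again has period $p$.
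It has a positive $L$--space surgery when $b/a$ is large \cite{Hedden}.
The process can be repeated.
\end{example}

The expected answer is the following.

\begin{conjecture}[\cite{BRW}]
\label{BRWconjecture}
A periodic or freely periodic $L$--space knot is an iterated torus knot.
\end{conjecture}

Boyle, Rouse and Williams \cite{BRW} support this by showing that a freely periodic $L$--space knot of genus at most $16$ has Alexander polynomial a product of cyclotomic polynomials.
The Alexander polynomial and fiberedness alone cannot prove the conjecture; see Example~\ref{Burau}.

We do not prove Conjecture~\ref{BRWconjecture} in general.
We prove it for twist families about the axis when the linking number is prime, with no restriction on the period.

Let $C$ be an unknotted circle disjoint from $K$, and let $K_n$ be the knot obtained from $K$ by $n$ right-handed full twists along $C$.
Infinite families of $L$--space knots commonly arise in this way \cite{Mo,BM}.
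If $K$ has period $p$ with axis $C$, then $K_n$ has period $p$ when $p$ divides $n$, and free period $p$ when $n$ is prime to $p$.

\begin{theorem}
\label{main}
Let $K$ be a knot with cyclic period $p\ge2$ and axis $C$, and assume that $|lk(K,C)|$ is a prime number.
Then $K_n$ is an $L$--space knot for infinitely many $n$ if and only if $K$ is isotopic, in the solid torus $S^3-\mathrm{int}N(C)$, to a curve on the boundary.
In that case every $K_n$ is a torus knot.
\end{theorem}

As a consequence we determine the symmetries of $L$--space knots in twist families of closed braids.
Here no symmetry is assumed in advance.

\begin{theorem}
\label{symmetry}
Let $K$ be the closure of a pseudo-Anosov braid of prime index, with braid axis $C$, and assume that $K$ is a knot.
Then only finitely many of the knots $K_n$ are $L$--space knots with a cyclic or free period.
For all but finitely many $n$, if $K_n$ is an $L$--space knot, then its symmetry group is trivial or is generated by a strong inversion.
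\end{theorem}

In Section~\ref{factor} we pass $L$--space surgeries to the factor knots, using a covering theorem of Lidman and Manolescu \cite{LM}.
In Section~\ref{Alexander} this turns a congruence of Murasugi into an equality, which determines the Alexander polynomial of the link $K\cup C$.
In Section~\ref{proofs} we return to topology through the Thurston norm.
This last step is where the axis is needed: the norm on a knot exterior records only the genus, but on the exterior of $K\cup C$ it detects essential annuli.

\section{$L$--space surgeries on factor knots}
\label{factor}

We orient $K$ and $C$ so that $\ell=lk(K,C)\ge0$, and assume throughout that $\ell\ge2$.
Let $E$ be the exterior of $K\cup C$, with preferred meridian-longitude pairs $(\mu_K,\lambda_K)$ and $(\mu_C,\lambda_C)$.
For an integer $R>0$ and coprime integers $a,b\ge0$, let $Y(R;a,b)$ be the filling of $E$ along $R\mu_K+\lambda_K$ and $a\mu_C-b\lambda_C$.
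Then
\begin{equation}
\label{homology}
|H_1(Y(R;a,b))|=Ra+b\ell^2,\qquad Y(R;1,n)=K_n(R+n\ell^2).
\end{equation}

The following lemma is a standard consequence of the large surgery formula.

\begin{lemma}
\label{limit}
Let $M$ be a compact oriented $3$--manifold with torus boundary, and let $v,w$ be a basis of $H_1(\partial M)$ such that $M(v)$ is a rational homology sphere.
If $M(jv+w)$ is an $L$--space for infinitely many $j>0$, then so is $M(v)$.
The same holds over any field.
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{limit}.}
For large $j$, the manifold $M(jv+w)$ is a large surgery on the core of the filling in $M(v)$ or in its mirror.
By \cite[Theorem 4.1]{OSrational}, its Floer groups are the homologies of complexes $\widehat A_\xi$, indexed by relative $\mathrm{Spin}^c$ structures $\xi$ in a range whose length grows with $j$.
Once the Alexander grading of $\xi$ lies outside a fixed bounded interval, $\widehat A_\xi$ computes a $\mathrm{Spin}^c$ summand of $\widehat{HF}(M(v))$.
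For large $j$ every summand occurs in this way.
Hence each of them has the rank required of an $L$--space, and has no torsion.
\hspace*{\fill}$\square$(Lemma~\ref{limit})

\medskip

The next lemma is essentially contained in the work of Motegi \cite{Mo} and of Baker and Motegi \cite{BM}.
We include a proof because we need integer coefficients and rational slopes.

\begin{lemma}
\label{sector}
Suppose that $K_n$ is an $L$--space knot for infinitely many $n>0$.
Then there are positive integers $R_0$ and $n_0$ such that $Y(R;a,b)$ is an $L$--space whenever $R\ge R_0$ and $b\ge n_0a$.
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{sector}.}
Two adjacent, oppositely oriented strands in the twisting region can be removed by two oriented band moves and the deletion of a split unknot.
Repeating this leaves $\ell$ coherent strands.
The tangle outside the twisting region does not depend on $n$.
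Hence $K_n$ and the torus knot $T_{\ell,\ell n+1}$ are joined by a cobordism of genus bounded independently of $n$, and so \cite{OStau}
$$\tau(K_n)=\tfrac12 n\ell(\ell-1)+O(1).$$

Suppose that $n$ is large and $K_n$ is an $L$--space knot.
Since $\tau(K_n)>0$, its $L$--space slopes are positive, $g(K_n)=\tau(K_n)$, and every slope $r\ge2g(K_n)-1$ is an $L$--space slope \cite{OSlens,OSrational}.
As $\ell^2>\ell(\ell-1)$, we may choose $R_0$ so that $R_0+n\ell^2\ge2g(K_n)-1$ for all these $n$.
Let $n_0$ be one of them.

Fix $R\ge R_0$.
By \eqref{homology}, $Y(R;1,n)$ is an $L$--space for $n=n_0$ and for infinitely many other $n$.
Lemma~\ref{limit} shows that $Y(R;0,1)$ is an $L$--space.
The order in \eqref{homology} is additive in $(a,b)$.
So the surgery exact triangle \cite[Proposition 2.1]{OSlens}, applied inductively along the Farey tree, shows that $Y(R;a,b)$ is an $L$--space whenever $(a,b)$ is a nonnegative combination of $(1,n_0)$ and $(0,1)$.
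\hspace*{\fill}$\square$(Lemma~\ref{sector})

\medskip

Now let $K$ have prime period $p$ with axis $C$, factor knot $\overline K$ and branch circle $\overline C$.
Then $lk(\overline K,\overline C)=\ell$, and $\ell$ is prime to $p$.
The projection restricts to an unbranched cyclic covering $E\to\overline E$ of link exteriors, with
\begin{equation}
\label{peripheral}
\mu_K\mapsto\overline\mu_K,\quad \lambda_K\mapsto p\overline\lambda_K,\quad
\mu_C\mapsto p\overline\mu_C,\quad \lambda_C\mapsto\overline\lambda_C.
\end{equation}
In particular, the factor knot of $K_{pn}$ is the knot $\overline K_n$ obtained from $\overline K$ by $n$ twists along $\overline C$.

We will use the following case of a theorem of Lidman and Manolescu.

\begin{theorem}[\cite{LM}]
\label{LMtheorem}
Let $\widetilde Y\to Y$ be a regular covering of prime degree $p$ between rational homology spheres.
If $\widetilde Y$ is an $L$--space over $\mathbb Z_p$, then so is $Y$.
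\end{theorem}

This theorem concerns unbranched coverings, whereas the covering from a surgery on $K_{pn}$ to a surgery on $\overline K_n$ is branched along $\overline C$.
We avoid the branching by perturbing the slope on the axis.

\begin{proposition}
\label{factorLspace}
Suppose that $K_n$ is an $L$--space knot for infinitely many $n>0$.
Then for every $n\ge n_0$, some positive surgery on $\overline K_n$ is an $L$--space over $\mathbb Z_p$.
\end{proposition}

\noindent
\textit{Proof of Proposition~\ref{factorLspace}.}
Choose $R\ge R_0$ prime to $p$.
For $j>0$, the manifold $Y_j=Y(R;j,jpn+1)$ is an $L$--space by Lemma~\ref{sector}.
By \eqref{peripheral}, its two filling slopes project to
$$R\overline\mu_K+p\overline\lambda_K\quad\text{and}\quad jp(\overline\mu_C-n\overline\lambda_C)-\overline\lambda_C.$$
Both classes are primitive.
So $E\to\overline E$ extends to an unbranched cyclic covering $Y_j\to\overline Y_j$ of degree $p$, where $\overline Y_j$ is the filling of $\overline E$ along these two slopes.
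By Theorem~\ref{LMtheorem}, $\overline Y_j$ is an $L$--space over $\mathbb Z_p$.

Fill $\overline E$ along the first slope only, and apply Lemma~\ref{limit} with $v=\overline\mu_C-n\overline\lambda_C$ and $w=-\overline\lambda_C$.
The filling along $v$ is $\overline K_n(R/p+n\ell^2)$, which is therefore an $L$--space over $\mathbb Z_p$.
\hspace*{\fill}$\square$(Proposition~\ref{factorLspace})

\section{Alexander polynomials of periodic links}
\label{Alexander}

We keep the assumptions of Proposition~\ref{factorLspace}.
Let $\Delta(t,u)$ and $\overline\Delta(t,u)$ be the Alexander polynomials of $K\cup C$ and $\overline K\cup\overline C$, with $t$ corresponding to the knot and $u$ to the unknotted circle.
The symbol $\doteq$ means equality up to units, and $\Phi_d$ is the $d$--th cyclotomic polynomial.

For a knot $J$, normalize $\Delta_J(t)$ to be a polynomial with positive constant term, and put
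$$\zeta_J(t)=\frac{\Delta_J(t)}{1-t}\in\mathbb Z[[t]].$$
We need three known facts.

\begin{enumerate}
\item[(a)]
If a surgery on $J$ is an $L$--space over some field, then the nonzero coefficients of $\Delta_J$ are $\pm1$ and alternate in sign \cite[Corollary 1.3]{OSlens}, \cite[Proposition 9.6]{OSrational}.
The argument is algebraic once the surgery formula is known, and applies over any field.
Thus every coefficient of $\zeta_J$ is $0$ or $1$, and the constant term is $1$.

\item[(b)]
The link $K_n\cup C$ has the same exterior as $K\cup C$, and its Alexander polynomial is $\Delta(t,t^{\ell n}u)$.
The Torres formulas \cite{Torres} then give
$$(1-t^\ell)\,\zeta_{K_n}(t)\doteq\Delta(t,t^{\ell n}),\qquad \Delta(1,u)\doteq1+u+\dots+u^{\ell-1}.$$
The same holds for $\overline K\cup\overline C$.

\item[(c)]
Murasugi's formulas \cite{Mu}, applied to the periodic knot $K_{pn}$, read
$$\Delta_{K_{pn}}(t)\doteq\Delta_{\overline K_n}(t)\prod_{\omega^p=1,\ \omega\neq1}\overline\Delta(t,\omega t^{\ell n}),$$
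$$\Delta_{K_{pn}}(t)\doteq\Delta_{\overline K_n}(t)^p\,(1+t+\dots+t^{\ell-1})^{p-1}\pmod p.$$
\end{enumerate}

\begin{lemma}
\label{equality}
We have
$$\Delta(t,u)\doteq\overline\Delta(t^p,u)\quad\text{and}\quad
\overline\Delta(t^p,u^p)\doteq\prod_{\omega^p=1}\overline\Delta(t,\omega u).$$
\end{lemma}

\noindent
\textit{Proof of Lemma~\ref{equality}.}
Let $n\ge n_0$.
By Lemma~\ref{sector} and Proposition~\ref{factorLspace}, fact (a) applies to both $K_{pn}$ and $\overline K_n$.
Divide the congruence in (c) by $1-t$.
Since the constant terms are $1$, we obtain
\begin{equation}
\label{congruence}
\zeta_{K_{pn}}(t)\equiv\zeta_{\overline K_n}(t^p)\,(1+t^\ell+\dots+t^{(p-1)\ell})\pmod p.
\end{equation}
The exponents $0,\ell,\dots,(p-1)\ell$ are distinct modulo $p$.
So the right-hand side, like the left, has all its coefficients in $\{0,1\}$.
Hence \eqref{congruence} is an equality in $\mathbb Z[[t]]$.

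Multiply this equality by $1-t^\ell$ and use (b).
This gives
$$\Delta(t,t^{p\ell n})\doteq\overline\Delta(t^p,t^{p\ell n}).$$
On the other hand, (b) and the first formula in (c) give
$$\Delta(t,t^{p\ell n})\doteq\prod_{\omega^p=1}\overline\Delta(t,\omega t^{\ell n}).$$
For $N$ large, the substitution $u=t^N$ sends the monomials of a given Laurent polynomial to distinct powers of $t$, in lexicographic order.
So two Laurent polynomials that agree up to units after this substitution, for infinitely many $N>0$, agree up to units.
Both assertions follow.
\hspace*{\fill}$\square$(Lemma~\ref{equality})

\begin{proposition}
\label{polynomial}
Up to units, $\overline\Delta(t,u)$ is a product of factors $\Phi_d(t^au^b)$ with $b>0$.
If $\ell$ is prime, then
$$\Delta(t,u)\doteq1+t^ku+(t^ku)^2+\dots+(t^ku)^{\ell-1}$$
for some integer $k$ prime to $\ell$.
\end{proposition}

\noindent
\textit{Proof of Proposition~\ref{polynomial}.}
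By (b), $\overline\Delta\neq0$.
Its Mahler measure $m\ge1$ is unchanged by the substitutions $(t,u)\mapsto(t^p,u^p)$ and $(t,u)\mapsto(t,\omega u)$.
Lemma~\ref{equality} therefore gives $m=m^p$, and so $m=1$.
By Boyd's theorem \cite{Boyd}, an integral Laurent polynomial of Mahler measure $1$ is, up to units, a product of cyclotomic polynomials evaluated at monomials.
Thus
$$\overline\Delta(t,u)\doteq h(t)\prod_i\Phi_{d_i}(t^{a_i}u^{b_i}),\qquad b_i>0,$$
where $h$ collects the factors that do not involve $u$.

\begin{claim}
\label{content}
$h\doteq1$.
\end{claim}

\noindent
\textit{Proof of Claim~\ref{content}.}
Regard the two sides of the second identity in Lemma~\ref{equality} as polynomials in $u$ over $\mathbb C[t^{\pm1}]$.
Their contents are $h(t^p)$ and $h(t)^p$, so $h(t^p)\doteq h(t)^p$.
Replacing $t$ by $t^p$ does not change the largest multiplicity of a nonzero root, while taking the $p$--th power multiplies it by $p$.
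Hence $h$ has no nonzero root.
As a product of cyclotomic polynomials, it is a unit.
\hspace*{\fill}$\square$(Claim~\ref{content})

\medskip

This proves the first assertion.
Now assume that $\ell$ is prime.
Setting $t=1$ and using (b), we have $\prod_i\Phi_{d_i}(u^{b_i})\doteq\Phi_\ell(u)$, which is irreducible.
So there is a single factor $\Phi_d(t^au^b)$.
A primitive $db$--th root of unity is a root of $\Phi_d(u^b)$, so $db=\ell$.
Also $d\neq1$, because $\Phi_\ell(1)\neq0$.
Thus $d=\ell$ and $b=1$, and Lemma~\ref{equality} gives $\Delta(t,u)\doteq\Phi_\ell(t^ku)$ with $k=pa$.

By (b), $\Delta(t,1)$ vanishes at the primitive $\ell$--th roots of unity.
Hence $\ell$ does not divide $k$.
\hspace*{\fill}$\square$(Proposition~\ref{polynomial})

\section{Proofs of Theorems~\ref{main} and \ref{symmetry}}
\label{proofs}

A link is an \textit{$L$--space link} if all its surgeries with sufficiently large positive integer coefficients are $L$--spaces.
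Algebraic links have this property \cite{GN}.
The following theorem of Liu rests on the detection of the Thurston norm by link Floer homology \cite{OSnorm}.

\begin{theorem}[\cite{Liu}]
\label{Liutheorem}
Let $L$ be a two-component $L$--space link with no split unknotted component.
Then its link Floer homology, and hence the Thurston norm of its exterior, is determined by the linking number and the Alexander polynomials of $L$ and of its two components.
\end{theorem}

\subsection{Proof of Theorem~\ref{main}}

If $K$ is isotopic to a curve on the boundary of the solid torus, then every $K_n$ is a torus knot, and torus knots have lens space surgeries.

Conversely, suppose that infinitely many $K_n$ are $L$--space knots.
We may replace $p$ by a prime divisor.
Taking the mirror image if necessary, we may assume that infinitely many of these $n$ are positive.
Let $k$ be as in Proposition~\ref{polynomial}.
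Fix $n>n_0$ with $q=k+\ell n>1$, and put $L=K_n\cup C$.

First we check that $L$ is an $L$--space link.
The meridian of $C$ in $L$ is $\mu_C-n\lambda_C$.
So surgery on $L$ with coefficients $R+n\ell^2$ and $s>0$ gives $Y(R;s,sn-1)$.
Since $sn-1\ge n_0s$, this is an $L$--space for all $R\ge R_0$ by Lemma~\ref{sector}.

Let $L'$ be the union of the closure of the $\ell$--braid $(\sigma_1\cdots\sigma_{\ell-1})^q$ and its braid axis.
It is an algebraic link with linking number $\ell$, and its Alexander polynomial is $\Phi_\ell(t^qu)$.
By Proposition~\ref{polynomial} and (b), the links $L$ and $L'$ have the same Alexander polynomial, and so do their corresponding components.
By Theorem~\ref{Liutheorem} their exteriors have the same Thurston norm.

Let $\varphi$ be the cohomology class with value $1$ on the meridian of the knot and $-q$ on the meridian of the axis.
In the exterior of $L'$, this class is dual to an annulus running from the torus knot to the boundary of the solid torus.
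So $\varphi$ has norm zero in $E$ as well.

As $\ell\neq0$, the manifold $E$ is irreducible and has incompressible boundary.
Hence $\varphi$ is dual to a disjoint union $S$ of tori and of annuli with essential boundary curves.
The curves of $S\cap\partial N(K_n)$ are parallel, and their algebraic intersection with the meridian is $\pm1$.
Thus each of them meets the meridian once, and there is an odd number of them.
Some annulus in $S$ therefore has one boundary component on $\partial N(K_n)$, of integral slope, and the other on $\partial N(C)$.
This annulus gives an isotopy of $K_n$ into $\partial N(C)$ inside $S^3-\mathrm{int}N(C)$.
Twisting is a homeomorphism of this solid torus, so the same conclusion holds for $K$.
\hspace*{\fill}$\square$(Theorem~\ref{main})

\subsection{Proof of Theorem~\ref{symmetry}}

We may assume that infinitely many $K_n$ are $L$--space knots.
The exterior $E$ is hyperbolic.
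By Thurston's hyperbolic Dehn filling theorem \cite{Th}, for $|n|$ large the knot $K_n$ is hyperbolic, and $C$ is the unique shortest geodesic in its complement.
Every symmetry of $K_n$ then preserves $C$ and is represented by an isometry of $E$.

Take such an $n$ for which $K_n$ is an $L$--space knot.
Since $\tau(K_n)\neq0$, every symmetry preserves the orientation of $S^3$.
It suffices to show that no nontrivial symmetry preserves the orientation of $K_n$.
Suppose for a contradiction that $f$ is such a symmetry, of prime order $p$.
As $\ell\neq0$, it also preserves the orientation of $C$.
Hence $f$ acts on each boundary torus of $E$ as a translation of order $p$.
On $\partial N(C)$, write the translation vector as $\frac1p(a\mu_C+b\lambda_C)$ with $a,b\in\mathbb Z$.

\textit{Case $(i)$. $a\not\equiv0\pmod p$.}
Choose $m$ with $b\equiv-am\pmod p$.
Then $f$ translates $\partial N(C)$ in the direction of $\mu_C-m\lambda_C$.
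So $f$ extends to a periodic diffeomorphism of $(S^3,K_m)$ that fixes $C$ pointwise.
Its fixed point set is a single circle, so $K_m$ has period $p$ with axis $C$.
The knots $K_m$ and $K$ generate the same twist family, and $\ell$ is prime.
By Theorem~\ref{main}, $E$ contains an essential annulus, which contradicts its hyperbolicity.

\textit{Case $(ii)$. $a\equiv0\pmod p$.}
The isometry $f$ preserves the class of the fibration of $E$ by $\ell$--punctured disks, so this fibration may be chosen $f$--invariant \cite{EL}.
The induced rotation of the base circle has angle $2\pi a/p$, and is therefore trivial.
Thus $f$ restricts to a rotation of order $p$ of the punctured disk, commuting with the monodromy up to isotopy.

The monodromy permutes the punctures cyclically, so $f$ permutes them by a power of that $\ell$--cycle.
A nontrivial rotation of a disk has only one fixed point.
Hence this permutation is nontrivial, $p=\ell$, and the punctures form a single orbit.
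The quotient is a disk with one puncture and one cone point.
It contains no essential non-peripheral curve, so its mapping class group is finite modulo boundary twists.
The monodromy is then not pseudo-Anosov, a contradiction.
\hspace*{\fill}$\square$(Theorem~\ref{symmetry})

\section{Periodic constructions}
\label{constructions}

Let $\overline K\cup\overline C$ be a link with $\overline C$ unknotted and linking number $\ell\ge2$, and let $p$ be a prime not dividing $\ell$.
The periodic construction of \cite{MT} lifts $\overline K$ to a knot $K$ in the $p$--fold cyclic cover of $S^3$ branched along $\overline C$.
The criterion for $\mathcal S_L(K)=\emptyset$ in \cite[Theorem 4.2]{MT} does not apply when $\overline K$ is a closed positive braid with axis $\overline C$.
The following corollary includes that case, at the cost of twisting.

\begin{corollary}
\label{construction}
Assume that $\overline K\cup\overline C$ is hyperbolic.
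Assume also that $\ell$ is prime, or that the Alexander polynomial of $\overline K\cup\overline C$ has Mahler measure greater than $1$.
Then for all but finitely many $n$:
\begin{enumerate}
\item $K_{pn}$ is a hyperbolic knot with period $p$;
\item $\mathcal S_{LO}(K_{pn})\supset p\,\mathcal S_{LO}(\overline K_n)$;
\item $\mathcal S_L(K_{pn})=\emptyset$.
\end{enumerate}
\end{corollary}

\noindent
\textit{Proof of Corollary~\ref{construction}.}
The exterior $E$ covers $\overline E$, so it is hyperbolic, and (1) follows from \cite{Th}.
Assertion (2) is \cite[Theorem 2.1]{MT}.
Assertion (3) follows from Theorem~\ref{main} if $\ell$ is prime.
Otherwise it follows from Proposition~\ref{polynomial}, applied to the link and to its mirror image.
\hspace*{\fill}$\square$(Corollary~\ref{construction})

\begin{example}[\textbf{the kernel of the Burau representation}]
\label{Burau}
Let $\ell\ge5$ be prime, and put $\delta=\sigma_1\cdots\sigma_{\ell-1}$.
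The kernel of the Burau representation of the $\ell$--strand braid group is nontrivial \cite{Bigelow}, and it contains a pseudo-Anosov braid $\psi$ \cite{Long}.
The braid $\delta$ has odd order modulo the center, so it cannot send the attracting lamination of $\psi$ to the repelling one.
Hence $\alpha=\delta\psi^j$ is pseudo-Anosov for large $j$.

Let $p\neq\ell$ be prime, and let $K$ be the closure of $\alpha^p$.
For large $n$, the knot $K_n$ is the closure of a positive braid, so it is fibered and strongly quasipositive.
It has the Alexander polynomial of the torus knot $T_{\ell,p+\ell n}$.
Nevertheless, Theorem~\ref{main} shows that $\mathcal S_L(K_n)=\emptyset$ for all but finitely many $n$.
\end{example}

\section{Questions}
\label{questions}

Theorem~\ref{main} leaves Conjecture~\ref{BRWconjecture} open in two respects.
The first is the restriction on the linking number.
When $\ell$ is composite, the factors in Proposition~\ref{polynomial} may involve different monomials, as they do for iterated cables.
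The Thurston norm need not then be degenerate, and the argument of Section~\ref{proofs} does not apply.

\begin{question}
Let $K$ be a periodic knot with axis $C$ such that $K_n$ is an $L$--space knot for infinitely many $n$.
Is the exterior of $K\cup C$ a graph manifold?
\end{question}

Baldwin and Sivek \cite{BS} prove that a spherical braid whose closure is an $L$--space knot in $S^1\times S^2$ has a representative with exactly two fixed points.
This is a strong restriction on a proper power, and may be useful here.

The second is the passage from a single knot to a twist family.

\begin{question}
If a periodic knot has an $L$--space surgery, does twisting along its axis produce infinitely many $L$--space knots?
\end{question}

By Theorem~\ref{main}, a positive answer would prove Conjecture~\ref{BRWconjecture} for all knots whose linking number with the axis of a cyclic period is prime.

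\end{document}
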